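\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{2n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\allowdisplaybreaks

\begin{document}

\title[Rough bilinear singular integrals]{Optimal Kernel Conditions for Rough Bilinear Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 42B20, 42B25}

\begin{abstract}
We consider, in all dimensions, the operator
$$
T_\Om(f,g)(x)=\textup{p.v.}\!\int_{\R^{2n}}\frac{\Om((y,z)/|(y,z)|)}{|(y,z)|^{2n}}f(x-y)g(x-z)\,dydz,
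$$
where $\Om$ has integral zero. Let $1<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$. For $p<1$ and $1/p+1/q=2$ we show that $T_\Om$ maps $L^{p_1}\times L^{p_2}$ to $L^p$ if $\Om$ lies in the Lorentz space $L^{q,p}$, and to $L^{p,\infty}$ if $\Om\in L^{q,\infty}$. It maps $L^1\times L^{q'}$ to $L^{p,\infty}$ if $\Om\in L^q$. None of these three size conditions can be weakened. We also obtain the $L^1\times L^\infty\to L^{1,\infty}$ bound for $\Om\in L\log L$. These estimates hold for the maximal truncations, and they complete the list of weak type bounds for $L^q$ kernels. For $p>1$ we prove boundedness for all $\Om$ in the Hardy space $H^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homogeneous singular integrals without smoothness go back to Calder\'on and Zygmund \cite{CZ}. They proved that convolution with $\textup{p.v.}\,\Om(y/|y|)|y|^{-n}$ is bounded on $L^p(\R^n)$, $1<p<\infty$, if $\Om\in L\log L(\mathbb S^{n-1})$ has integral zero. Two refinements of this theorem are the models for the present paper. The first, due to Coifman and Weiss \cite{CW} and Connett \cite{Con}, replaces $L\log L$ by the larger space $H^1(\mathbb S^{n-1})$. The second is the weak type $(1,1)$ inequality, which Seeger \cite{See} proved in all dimensions after work of Christ \cite{Ch}, Christ and Rubio de Francia \cite{CR}, and Hofmann \cite{Hof}.

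For the bilinear problem, let $\Om\in L^1(\Sp)$ have integral zero and put $K(w)=\Om(w/|w|)|w|^{-2n}$ for $w=(y,z)\in\R^n\times\R^n$. For Schwartz functions $f,g$ set
$$
T_\Om(f,g)(x)=\textup{p.v.}\int_{\R^{2n}}K(y,z)f(x-y)g(x-z)\,dydz .
$$
This is dominated by the maximal truncation
$$
T^*_\Om(f,g)(x)=\sup_{0<\delta<R<\infty}\Big|\int_{\delta<|(y,z)|<R}K(y,z)f(x-y)g(x-z)\,dydz\Big|,
$$
which we consider for all bounded measurable $f,g$. The exponents $p_1,p_2,p$ are always related by $1/p=1/p_1+1/p_2$.

Kernels with some regularity were treated by Coifman and Meyer \cite{CM} and by Grafakos and Torres \cite{GT}. Grafakos, He, and Honz\'\i k \cite{GHH} proved that $T_\Om$ maps $L^{p_1}\times L^{p_2}$ to $L^p$ for all $1<p_1,p_2<\infty$ if $\Om\in L^\infty$. After improvements in \cite{GHS} and \cite{HP}, Dosidis and Slav\'\i kov\'a \cite{DS} showed that it suffices to have
\begin{equation}\label{open}
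\Om\in L^q(\Sp),\qquad q>1,\qquad \frac1p+\frac1q<2 ,
\end{equation}
which is the largest possible open range. Park \cite{Park} extended this to $T^*_\Om$. For $p\ge1$, Dosidis, Park, and Slav\'\i kov\'a \cite{DPS} reached the classes $L(\log L)^A$ for certain $A\ge3/2$, and Cen recently obtained $A=1$.

\begin{thmA}[{\cite[Theorem 1.1]{Cen}}]
If $1<p_1,p_2\le\infty$ and $1\le p<\infty$, then
$\|T^*_\Om(f,g)\|_{p}\le C\|\Om\|_{L\log L}\|f\|_{p_1}\|g\|_{p_2}$.
\end{thmA}

Less is known when one of the functions is merely integrable. Honz\'\i k \cite{Hon} found, for each $n$, a bounded $\Om$ for which $T_\Om$ does not map $L^1\times L^1$ to $L^{1/2,\infty}$. He asked what happens when exactly one exponent equals $1$. Cen \cite[Theorem 1.8]{Cen} proved the weak type bound in that case for $n=1$ and bounded $\Om$ (or $\Om\in L\log L$ when $p=1$), and left $n\ge2$ open.

Our main theorem identifies the exact size condition on $\Om$ when $p<1$. It lies on the line $1/p+1/q=2$ excluded from \eqref{open}.

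\begin{theorem}\label{Main}
Let $n\ge1$, $1<p_1,p_2<\infty$, $p<1$, and $1/p+1/q=2$. Then for $p\le r\le\infty$
$$
\|T^*_\Om(f,g)\|_{L^{p,r}}\le C\|\Om\|_{L^{q,r}}\|f\|_{p_1}\|g\|_{p_2}.
$$
In particular, the strong type bound holds if $\Om\in L^{q,p}$ and the weak type bound holds if $\Om\in L^{q,\infty}$.
\end{theorem}

It will be derived from a bilinear version of Seeger's theorem. This answers the bilinear case of Honz\'\i k's question in all dimensions, and for $p<1$ it is new for unbounded kernels even on the line.

\begin{theorem}\label{End}
Let $n\ge1$, $1<q<\infty$, and $1/p+1/q=2$. Then
\begin{align*}
\|T^*_\Om(f,g)\|_{L^{p,\infty}}&\le C\|\Om\|_{q}\|f\|_1\|g\|_{q'},\\
\|T^*_\Om(f,g)\|_{L^{1,\infty}}&\le C\|\Om\|_{L\log L}\|f\|_1\|g\|_{\infty}.
\end{align*}
The same is true with the roles of $f$ and $g$ exchanged.
\end{theorem}

The spaces $L^{q,r}$ and $L^q$ in these theorems are the largest rearrangement invariant classes for which the conclusions hold (Proposition \ref{Sharp}). That $L\log L$ is optimal among Orlicz classes is shown in \cite[Corollary 1.4]{Cen}. The weak type theory for $L^q$ kernels is now complete.

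\begin{cor}\label{All}
Let $n\ge1$, $1<q\le\infty$, $1\le p_1,p_2\le\infty$, and $p<\infty$. Then $T_\Om$ maps $L^{p_1}\times L^{p_2}$ to $L^{p,\infty}$ for every $\Om\in L^q(\Sp)$ with integral zero if and only if
$1/p+1/q\le2$ and $(p_1,p_2)\ne(1,1)$.
\end{cor}

When $p>1$ one can go beyond size conditions. For $n=1$, Dan and Xue \cite{DX}, extending \cite{DGHST}, showed that it suffices for the even part of $\Om$ to lie in $H^1$. Their proof uses uniform bounds for the bilinear Hilbert transforms on the line. We obtain the analogue of the Coifman--Weiss--Connett theorem in every dimension by a direct argument.

\begin{theorem}\label{Hardy}
Let $n\ge1$ and $1<p_1,p_2,p<\infty$. Then
$$
\|T_\Om(f,g)\|_p\le C\|\Om\|_{H^1(\Sp)}\|f\|_{p_1}\|g\|_{p_2}.
$$
If $n\ge2$, this inequality fails whenever $1<p_1,p_2<\infty$ and $p=1$.
\end{theorem}

The core of the paper is Proposition \ref{Key}, an $L^2$ estimate for the bad part of a Calder\'on--Zygmund decomposition. It uses only the square integrability of a dyadic piece of $K$ and of its radial derivative, and this is what allows us to reach the critical line. Several ideas are borrowed. The grouping of the bad cubes by relative scale is that of \cite{Ch,CR}. The sectors in Section \ref{SOff} are adapted from Seeger \cite{See}, and the removal of cubes with large overlap from Tao \cite{Tao}. Maximal truncations are treated by a layering in the spirit of Krause and Lacey \cite{KL} and Lai \cite{Lai}. Section \ref{SHardy} follows the scheme of Duoandikoetxea and Rubio de Francia \cite{DR} and, as in \cite{Cen}, averages in the radial variable before summing over scales.

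Theorem A is used for the good part in Theorem \ref{End} and for the case $p\ge1$ of Corollary \ref{All}. For Theorem \ref{Main} and the first estimate of Theorem \ref{End} we need it only with $\Om\in L^q$ and $(p_1,p_2)=(q,q')$, a case contained in \cite{Park}.

As to notation, $\sigma$ is normalized surface measure, $q'=q/(q-1)$, and $M$ is the Hardy--Littlewood maximal operator. The decreasing rearrangement of a function $F$ is $F^*$, so that $\|F\|_{L^{p,r}}$ is comparable to the $\ell^r$ norm of $(2^{m/p}F^*(2^m))_{m\in\Z}$. A cube $Q$ has center $c_Q$ and side $\ell(Q)=2^{k(Q)}$, and $\lambda Q$ is its concentric dilate. Constants $C,c>0$ depend only on $n$ and the exponents.

\section{Estimates for the kernels and the cubes}

The cancellation of $\Om$ plays no role until the proof of Theorem \ref{End}. Fix a smooth nonincreasing $\alpha$ on $\R$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and let $\beta(t)=\alpha(t)-\alpha(2t)$. Let $T^k_\Om$ be the bilinear operator with kernel $K^k(w)=\beta(2^{-k}|w|)K(w)$. With $a_\Om(x,z)=K^0(x,x-z)$ we have
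\begin{equation}\label{Tk}
T^k_\Om(f,g)(x)=\iint 2^{-2kn}a_\Om\Big(\frac{x-y}{2^k},\frac{z-y}{2^k}\Big)f(y)g(z)\,dydz .
\end{equation}
For a function $a(x,z)$ on $\R^{2n}$ write
$$
\D a=x\cdot\nabla_xa+z\cdot\nabla_za,\qquad \|a\|_\D=\|a\|_2+\|\D a\|_2 .
$$
Since $\wh{\D a}=-(\D+2n)\wh a$, we have $\|\wh a\|_\D\approx\|a\|_\D$. The operator $\D$ is a radial derivative and commutes with linear changes of variables. Hence
\begin{equation}\label{aOm}
\|a_\Om\|_\D\le C\|\Om\|_2,\qquad \operatorname{supp}a_\Om\subset\{|x|\le3,\ |z|\le3\}.
\end{equation}

A \emph{bad family} is a finite set $\Q$ of pairwise disjoint dyadic cubes in $\R^n$, together with functions $b_Q$ supported in $Q$ such that $\int b_Q=0$ and $\|b_Q\|_1\le|Q|$.

\begin{lemma}\label{Single}
Let $\Q$ be a bad family of cubes of side $2^{-s}$ contained in a cube of side $1$. Put $b=\sum b_Q$ and $\mu=\sum|Q|$. Then
$$
\Big\|\int a(x-y,z-y)b(y)\,dy\Big\|_{L^2(dxdz)}\le C2^{-s/3}\mu^{1/2}\|a\|_\D .
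$$
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{ray}
\int_1^2|\wh b(t\xi)|^2dt\le C2^{-2s/3}\mu\qquad\text{for all }\xi\in\R^n.
\end{equation}
If $|\xi|\le2^{2s/3}$, cancellation gives $|\wh b(t\xi)|\le C2^{-s}|\xi|\mu$, which suffices as $\mu\le1$. Otherwise take a Schwartz function $\varphi\ge\chi_{[1,2]}$ on $\R$ with $\wh\varphi$ supported in $[-1,1]$. The integral in \eqref{ray} is at most
$$
\iint b(y)\overline{b(y')}\,\wh\varphi((y-y')\cdot\xi)\,dydy'\le C\mu\sup_y\int_{|(y-y')\cdot\xi|\le1}|b(y')|\,dy' .
$$
The cubes of $\Q$ that meet a slab of width $2/|\xi|$ have total measure at most $C(2^{-s}+|\xi|^{-1})$. This proves \eqref{ray}.

The function in the lemma has Fourier transform $\wh a(\xi,\zeta)\wh b(\xi+\zeta)$. For almost every $\omega=(\omega_1,\omega_2)\in\Sp$ and all $R>0$, \eqref{ray} and the one-dimensional Sobolev inequality give
\begin{align*}
\int_R^{2R}|\wh a(t\omega)\wh b(t\omega_1+t\omega_2)|^2t^{2n-1}dt
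&\le C2^{-2s/3}\mu R^{2n}\sup_{R\le t\le2R}|\wh a(t\omega)|^2\\
&\le C2^{-2s/3}\mu\int_R^{2R}\big(|\wh a|^2+|\D\wh a|^2\big)(t\omega)\,t^{2n-1}dt .
\end{align*}
Sum over dyadic $R$ and integrate in $\omega$.
\end{proof}

For an integer $s$ put
$$
\eta=2^{-s/(2n+6)},\qquad r_Q=2^s\ell(Q).
$$
From now on $s\ge s_0$, where $s_0=s_0(n)$ is so large that $\sqrt n\,2^{-s}\le\eta\le1/4$. Let $\{\theta_\nu\}_{\nu\ge1}$ be a maximal $\eta$-separated subset of $\mathbb S^{n-1}$. It has at most $C\eta^{1-n}$ elements, and it is $\{\pm1\}$ if $n=1$. Let $\mathcal K_s$ consist of the symmetric convex sets
\begin{gather*}
B=\{|z|\le16\sqrt n\},\qquad \tau_0=\{|z|\le2\eta\},\\
\tau_\nu=\{|z|\le5,\ \operatorname{dist}(z,\R\theta_\nu)\le10\eta\},\quad\nu\ge1 .
\end{gather*}
For $\tau\in\mathcal K_s$ let $\tau_Q=c_Q+2r_Q\tau$. Since $\tau$ contains the ball of radius $\eta$, we have $y+r_Q\tau\subset\tau_Q$ for all $y\in Q$. We call $\Q$ \emph{$s$-thin} if
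\begin{equation}\label{thin}
\sum_{Q\in\Q}\frac{|Q|}{|\tau_Q|}\chi_{\tau_Q}\le C_0s\qquad\text{for all }\tau\in\mathcal K_s ,
\end{equation}
where $C_0=C_0(n)$ is fixed in the next proof. Subfamilies of an $s$-thin family are $s$-thin.

\begin{lemma}\label{Prune}
Every bad family $\Q$ has a subfamily $\mathcal E_s$ such that $\Q\setminus\mathcal E_s$ is $s$-thin and
$\sum_{Q\in\mathcal E_s}|Q|\le C2^{-(n+1)s}\sum_{Q\in\Q}|Q|$.
\end{lemma}

\begin{proof}
Let $U=\bigcup Q$ and $N=(2n+1)s$. Fix $\tau\in\mathcal K_s$ and set $W=\sum_Q|Q||\tau_Q|^{-1}\chi_{3\tau_Q}$, where $3\tau_Q$ is the concentric dilate. The uncentered maximal operator $M_\tau$ over translates of dilates of $\tau$ has weak type $(1,1)$ constant at most $3^n$, so its norm on $L^{N'}$ is at most $CN$. For $h\ge0$ we have $\int Wh\le3^n\int_UM_\tau h$. By duality $\|W\|_N\le C_1N|U|^{1/N}$ with $C_1=C_1(n)$. Define $C_0$ by $C_0s=4C_1N=:\lambda$.

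Remove the cubes $Q$ with $\tau_Q\subset\{W>\lambda\}$. Their total measure is at most
$$
\int_{W>\lambda}W\le\lambda^{1-N}\|W\|_N^N\le\lambda4^{-N}|U|\le C2^{-N}|U| .
$$
Given $x$, let $Q$ be a smallest remaining cube with $x\in\tau_Q$, if there is one, and choose $x'\in\tau_Q$ with $W(x')\le\lambda$. Every remaining $Q'$ with $x\in\tau_{Q'}$ satisfies $x'\in3\tau_{Q'}$. So the sum in \eqref{thin} over the remaining cubes is at most $W(x')\le\lambda$ at $x$. Let $\mathcal E_s$ consist of the cubes removed for some $\tau$, and note that $\mathcal K_s$ has at most $C2^{ns}$ members.
\end{proof}

\section{Boundedness: the bad function in $L^2$}

The proof of the following proposition occupies this section and the next two.

\begin{prop}\label{Key}
There is $\ep=\ep(n)>0$ such that for every $s\ge s_0$ and every $s$-thin bad family $\Q$,
$$
\Big\|\sum_{Q\in\Q}T_\Om^{k(Q)+s}(b_Q,g)\Big\|_2\le C2^{-\ep s}\|\Om\|_2\|g\|_2 .
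$$
\end{prop}

For a scalar or vector function $G$ write $G_{Q,y}(z)=G(y+r_Qz)$. For $\tau\in\mathcal K_s$, condition \eqref{thin} gives
\begin{equation}\label{emb}
\sum_Q\int|b_Q(y)|\,\|G_{Q,y}\|^2_{L^2(\tau)}dy\le\sum_Q\frac{|Q|}{r_Q^n}\int_{\tau_Q}|G|^2\le Cs|\tau|\,\|G\|_2^2 .
\end{equation}
Fix $g,h,\Om$ with $\|g\|_2=\|h\|_2=\|\Om\|_2=1$, and define a bounded linear functional on $L^2(\R^{2n})$ by
$$
\Lambda(a)=\sum_Q\int b_Q(y)\iint a(x,z)\,h_{Q,y}(x)\,g_{Q,y}(z)\,dxdz\,dy .
$$
By \eqref{Tk}, we must show that $|\Lambda(a)|\le C2^{-\ep s}$ for $a=a_\Om$. We shall use only the properties \eqref{aOm}, which are symmetric in $x$ and $z$.

We need Littlewood--Paley operators that have compactly supported kernels and can be factored. Take a real radial $\varphi\in C_c^\infty(\{|x|<1/10\})$ on $\R^n$ with integral $1$, and put $\phi_j(\xi)=\wh\varphi(2^{-j}\xi)$. For $j\in\Z$ let $S_j$, $P_j$, $P_j'$ be the multiplier operators with symbols
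$$
3\phi_j^2-2\phi_j^3,\qquad \phi_j-\phi_{j-1},\qquad 3(\phi_j+\phi_{j-1})-2(\phi_j^2+\phi_j\phi_{j-1}+\phi_{j-1}^2),
$$
respectively. The last two symbols are radial Schwartz functions vanishing at the origin. Set $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}=P_jP_j'$ for $j\ge1$. Then $a=\sum_{i,j\ge0}(\Delta_i\otimes\Delta_j)a$ unconditionally in $L^2$, where the first factor acts in $x$ and the second in $z$.

Let $L=\lfloor s/2\rfloor$. We split this sum as $a^0+a^1+a^2+a^3$ according to the ranges
\begin{align*}
a^0&:\ |i-j|<L,\ \min(i,j)=0, & a^2&:\ j\ge i+L,\\
a^1&:\ |i-j|<L,\ \min(i,j)\ge1, & a^3&:\ i\ge j+L .
\end{align*}
All four functions are supported in $\{|x|\le4,\ |z|\le4\}$. We refer to $a^1$ as the diagonal piece and to $a^2,a^3$ as the off-diagonal pieces.

The piece $a^0$ is smooth, with $\|\nabla a^0\|_2\le C2^L$. Since $\int b_Q=0$, we may subtract from the inner integral in $\Lambda(a^0)$ its value at $y=c_Q$. This replaces $a^0(x,z)$ by $a^0(x,z)-a^0(x+e,z+e)$, where $e=(y-c_Q)/r_Q$ has length at most $\sqrt n\,2^{-s}$. By the Cauchy--Schwarz inequality and \eqref{emb},
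\begin{equation}\label{a0}
|\Lambda(a^0)|\le C2^{L-s}\sum_Q\int|b_Q(y)|\,\|h_{Q,y}\|_{L^2(B)}\|g_{Q,y}\|_{L^2(B)}dy\le Cs2^{-s/2}.
\end{equation}

\section{The diagonal piece}

For $i,j\ge1$ let $a_{ij}=(P_i'\otimes P_j')a$ and $\omega_{i,j}=\|a_{ij}\|_\D$. Put $\omega_{i,j}=0$ for all other pairs. The symbols $m_{ij}$ of $P_i'\otimes P_j'$ satisfy $\sum_{i,j}(|m_{ij}|^2+|\D m_{ij}|^2)\le C$, and therefore
\begin{equation}\label{om}
\sum_{i,j}\omega_{i,j}^2\le C .
\end{equation}
For a dyadic cube $R$ let $\Q_R=\{Q\in\Q:Q\subset R,\ r_Q=\ell(R)\}$ and $\mu_R=|R|^{-1}\sum_{Q\in\Q_R}|Q|$. Condition \eqref{thin} with $\tau=B$ implies
\begin{equation}\label{mu}
\sum_R\mu_R\chi_{9R}\le Cs .
\end{equation}

If $r_Q=2^k$, then $P_j(g_{Q,y})=(P_{j-k}g)_{Q,y}$. Moving $P_i\otimes P_j$ onto $h$ and $g$, we obtain
$$
\Lambda((\Delta_i\otimes\Delta_j)a)=\sum_k\sum_{\ell(R)=2^k}\iint H_{R,i,j}(x,z)\,P_{i-k}h(x)\,P_{j-k}g(z)\,dxdz,
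$$
where
$$
H_{R,i,j}(x,z)=\sum_{Q\in\Q_R}\int2^{-2kn}a_{ij}\Big(\frac{x-y}{2^k},\frac{z-y}{2^k}\Big)b_Q(y)\,dy .
$$
This function is supported in $9R\times9R$. After rescaling, Lemma \ref{Single} shows that $\|H_{R,i,j}\|_2\le C2^{-s/3}\mu_R^{1/2}\omega_{i,j}$.

Write $i=l+k$ and $j=l+k+d$, and define
$$
V_{l,d}=\sum_k\omega_{l+k,\,l+k+d}\sum_{\ell(R)=2^k}\mu_R^{1/2}\chi_{9R}.
$$
The cubes $9R$ of a given size have bounded overlap, so \eqref{om} and \eqref{mu} yield $V_{l,d}\le Cs^{1/2}$. Applying the Cauchy--Schwarz inequality first in $(k,R)$ and then in $l$, we get
\begin{equation}\label{a1}
\begin{split}
|\Lambda(a^1)|&\le C2^{-s/3}\sum_{|d|<L}\sum_{l\in\Z}\Big(\int|P_lh|^2V_{l,d}\Big)^{\frac12}\Big(\int|P_{l+d}g|^2V_{l,d}\Big)^{\frac12}\\
&\le Cs^{3/2}2^{-s/3}.
\end{split}
\end{equation}

\section{The off-diagonal pieces}\label{SOff}

By symmetry it suffices to treat $a^2$. Let $AG(x)=\int a^2(x,z)G(z)\,dz$, so that $\|AG\|_2\le C\|G\|_{L^2(|z|\le4)}$. We first show that $A$ is small on radial derivatives.

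\begin{lemma}\label{Rad}
For compactly supported $v\in W^{1,2}(\R^n)$,
$$
\|Av\|_2+\|A(z\cdot\nabla v)\|_2\le C2^{-L}\|\nabla v\|_2 .
$$
\end{lemma}

\begin{proof}
We may assume that $v$ is smooth. We have $\wh{a^2}=m\wh a$ with
$$
m(\xi,\zeta)=\sum_{j\ge L}\Phi(2^{L-j}\xi)\Psi(2^{-j}\zeta),
$$
where $\Phi,\Psi$ are radial Schwartz functions and $\Psi(0)=0$. Thus $|\Psi(\zeta)|+|\zeta\cdot\nabla\Psi(\zeta)|\le C\min(|\zeta|^2,|\zeta|^{-1})$. It follows that $m$ and $\D m$ are bounded, and that
$$
(1+|\xi|)|m|+|\D m|\le C\sum_{j\ge L}2^{j-L}\min(|2^{-j}\zeta|^2,1)\le C2^{-L}|\zeta| .
$$
Since $\wh{Av}(\xi)=\int\wh{a^2}(\xi,\zeta)\wh v(-\zeta)\,d\zeta$, the Cauchy--Schwarz inequality gives $\|Av\|_{W^{1,2}}\le C2^{-L}\|\nabla v\|_2$. Let $A'$ be the operator with kernel $\D a^2$. The Fourier transform of this kernel is bounded by $C2^{-L}|\zeta|(|\wh a|+|\D\wh a|)$, so in the same way $\|A'v\|_2\le C2^{-L}\|\nabla v\|_2$. Integration by parts gives
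$$
A(z\cdot\nabla v)=x\cdot\nabla(Av)-nAv-A'v .
$$
As $Av$ is supported in $|x|\le4$, the lemma follows.
\end{proof}

For each $\nu\ge1$ write $g=g^\nu+\theta_\nu\cdot V^\nu$, where
$$
\wh{g^\nu}(\zeta)=\wh g(\zeta)\chi_{\{|\theta_\nu\cdot\zeta|\le\eta|\zeta|\}},\qquad
\wh{V^\nu}(\zeta)=\frac{\zeta}{\theta_\nu\cdot\zeta}\,\wh g(\zeta)\chi_{\{|\theta_\nu\cdot\zeta|>\eta|\zeta|\}} .
$$
For $\zeta\ne0$ and $t\ge\eta$, at most $Ct\eta^{1-n}$ indices satisfy $|\theta_\nu\cdot\zeta|\le t|\zeta|$. Hence
\begin{equation}\label{count}
\sum_\nu\big(\|g^\nu\|_2^2+\eta^2\|V^\nu\|_2^2\big)=\int|\wh g|^2\sum_\nu\min\Big(1,\frac{\eta^2|\zeta|^2}{|\theta_\nu\cdot\zeta|^2}\Big)d\zeta\le C\eta^{2-n}.
\end{equation}

Let $\{\pi_\nu\}$ be a smooth nonnegative partition of unity on $\mathbb S^{n-1}$, with $\pi_\nu$ supported within $2\eta$ of $\theta_\nu$ and $|\nabla\pi_\nu|\le C/\eta$. Put
$$
\psi_0(z)=\alpha(|z|/\eta),\qquad \psi_\nu(z)=\big(\alpha(|z|-3)-\alpha(|z|/\eta)\big)\pi_\nu(z/|z|).
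$$
For $\nu\ge0$ these functions are nonnegative and supported in $\tau_\nu$. Their sum is at most $1$ and equals $1$ for $|z|\le4$. For $\nu\ge1$, the functions $\wt\psi_\nu=\psi_\nu/|z|$ and $z\cdot\nabla\wt\psi_\nu$ have $C^1$ norm at most $C\eta^{-3}$.

Fix $Q$ and $y$. The field $V^\nu_{Q,y}$ is curl free. By the Poincar\'e inequality, it equals $\nabla v_\nu$ on $B$ for some $v_\nu$ with $\|v_\nu\|_{W^{1,2}(B)}\le C\|V^\nu_{Q,y}\|_{L^2(B)}$. For $|z|\le4$ we then have
\begin{align*}
g_{Q,y}=\psi_0g_{Q,y}&+\sum_{\nu\ge1}\psi_\nu\Big(g^\nu_{Q,y}+\Big(\theta_\nu-\frac z{|z|}\Big)\cdot V^\nu_{Q,y}\Big)\\
&+\sum_{\nu\ge1}\Big(z\cdot\nabla(\wt\psi_\nu v_\nu)-(z\cdot\nabla\wt\psi_\nu)v_\nu\Big).
\end{align*}
On the first line we use the $L^2$ boundedness of $A$ and the bound $|\theta_\nu-z/|z||\le2\eta$ on the support of $\psi_\nu$. On the second line we use Lemma \ref{Rad} and the Cauchy--Schwarz inequality in $\nu$. The result is
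\begin{align*}
\|Ag_{Q,y}\|_2^2\le C\|g_{Q,y}\|^2_{L^2(\tau_0)}
&+C\sum_{\nu\ge1}\Big(\|g^\nu_{Q,y}\|^2_{L^2(\tau_\nu)}+\eta^2\|V^\nu_{Q,y}\|^2_{L^2(\tau_\nu)}\Big)\\
&+C2^{-2L}\eta^{-6}\eta^{1-n}\sum_{\nu\ge1}\|V^\nu_{Q,y}\|^2_{L^2(B)} .
\end{align*}
Since $|\tau_0|\le C\eta^n$ and $|\tau_\nu|\le C\eta^{n-1}$, estimates \eqref{emb} and \eqref{count} imply
$$
\sum_Q\int|b_Q(y)|\,\|Ag_{Q,y}\|_2^2\,dy\le Cs\big(\eta^n+\eta+2^{-s}\eta^{-2n-5}\big)\le Cs\eta .
$$
The Cauchy--Schwarz inequality and \eqref{emb} for $h$ now give $|\Lambda(a^2)|\le Cs\eta^{1/2}$. Together with the same bound for $a^3$, \eqref{a0}, and \eqref{a1}, this proves Proposition \ref{Key} for any $\ep<1/(4n+12)$. \qed

\section{Boundedness when one function lies in $L^1$}

Given a bad family $\Q$, write $u_Q=T^{k(Q)+s}_\Om(b_Q,g)$ and
$$
\B_s(\Om,g)=\sup_{t>0}\Big|\sum_{Q\in\Q,\ \ell(Q)\ge t}u_Q\Big| .
$$

\begin{prop}\label{Max}
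Let $1<q<\infty$. There is $\gamma>0$ such that, for $s\ge s_0$ and every $s$-thin bad family with $\sum|Q|\le1$,
\begin{align}
\|\B_s(\Om,g)\|_1&\le C\|\Om\|_1\|g\|_\infty,\label{B1}\\
\|\B_s(\Om,g)\|_{\min(q,q')}&\le C2^{-\gamma s}\|\Om\|_q\|g\|_{q'},\label{Bq}\\
\|\B_s(\Om,g)\|_2&\le C2^{-\gamma s}\|\Om\|_\infty\|g\|_\infty.\label{Binf}
\end{align}
\end{prop}

\begin{proof}
Estimate \eqref{B1} holds because $\|u_Q\|_1\le C|Q|\|\Om\|_1\|g\|_\infty$.

For each $Q$ choose a cube $\wt Q$ of side $32r_Q$ that contains $\{|x-c_Q|\le4r_Q\}$ and belongs to one of the $3^n$ dyadic grids shifted by thirds. Put $w_Q=|Q|/|\wt Q|$ and $W=\sum w_Q\chi_{\wt Q}$. Then $\|W\|_1\le1$, and $W\le Cs$ by \eqref{thin}. By \eqref{Tk}, the kernel of the map $g\mapsto u_Q$ is supported in $\wt Q\times\wt Q$. It has $L^2$ norm at most $Cw_Q\|\Om\|_2$ and is bounded by $Cw_Q|\wt Q|^{-1}\|\Om\|_\infty$.

We first prove \eqref{Bq} for $q=2$, with $\|\Om\|_2=\|g\|_2=1$. After splitting $\Q$, we may assume that all $\wt Q$ lie in one grid. Let $\delta=2^{-\ep s/2}$ and
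$$
d(Q)=\sum_{Q':\ \wt Q'\supseteq\wt Q}w_{Q'},\qquad \G_i=\{Q:(i-1)\delta<d(Q)\le i\delta\}.
$$
At most $Cs/\delta$ of the $\G_i$ are nonempty. Let $\G_i'$ be the set of $Q\in\G_i$ with $\wt Q\subsetneq\wt Q'$ for some $Q'\in\G_i$. At any point, $\sum_{\G_i'}w_Q\chi_{\wt Q}$ is bounded by the difference of two values of $d$ on $\G_i$, hence by $\delta$. So for $\|h\|_2=1$,
\begin{equation}\label{layer}
\int\sum_{Q\in\G_i'}|u_Q||h|\le C\sum_{Q\in\G_i'}w_Q\|g\|_{L^2(\wt Q)}\|h\|_{L^2(\wt Q)}\le C\delta .
\end{equation}

Fix $x$ and $t$, and consider only cubes with $x\in\wt Q$. Let $Q_0$ be a smallest one with $\ell(Q_0)\ge t$, and suppose $Q_0\in\G_{i_0}$. Every cube with $\ell(Q)\ge t$ belongs to $\bigcup_{i\le i_0}\G_i$, and every other cube of this union belongs to $\G'_{i_0}$. Thus
$$
\B_s(\Om,g)\le\sum_i\Big|\sum_{Q\in\G_i}u_Q\Big|+\Big(\sum_i\Big(\sum_{Q\in\G_i'}|u_Q|\Big)^2\Big)^{1/2}.
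$$
By Proposition \ref{Key} and \eqref{layer}, the $L^2$ norm of the right side is at most $Cs\delta^{-1}2^{-\ep s}+C(s\delta)^{1/2}\le C2^{-\ep s/5}$.

Now replace the supremum by a measurable choice $t=t(x)$. This gives a bilinear operator $\mathcal L(\Om,g)$, which obeys the bounds proved so far. The pointwise bound on the kernels also gives
$$
\|\mathcal L(\Om,g)\|_1\le C\|\Om\|_\infty\int W|g|\le Cs\|\Om\|_\infty\|g\|_1 .
$$
Bilinear Riesz--Thorin interpolation of the case $q=2$ with this estimate (if $q>2$) or with \eqref{B1} (if $q<2$) proves \eqref{Bq}.

Finally let $\|\Om\|_\infty=1$, let $\mathcal L^t$ be the transpose of $g\mapsto\mathcal L(\Om,g)$, and let $\|h\|_2=1$. The kernel bound shows that $|\mathcal L^th|\le CW\,Mh$, so $\|\mathcal L^th\|_{2/3}\le C$. Therefore
$$
\|\mathcal L^th\|_1\le\|\mathcal L^th\|_{2/3}^{1/2}\|\mathcal L^th\|_2^{1/2}\le C2^{-\ep s/10},
$$
and \eqref{Binf} follows by duality.
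\end{proof}

\begin{proof}[Proof of Theorem \ref{End}]
Let $(X,p_2)$ be $(L^q,q')$ or $(L\log L,\infty)$, and set
$$
\wt T_\Om(f,g)=\sup_{k_1\le k_2}\Big|\sum_{k=k_1}^{k_2}T^k_\Om(f,g)\Big| .
$$
Smooth truncations are averages of sharp ones, so $\wt T_\Om\le T^*_\Om$. Conversely, a sharp truncation differs from a smooth one, or from zero, by at most $C\sup_kT^k_{|\Om|}(|f|,|g|)$. With $\Om_0=|\Om|-\|\Om\|_1$, which has integral zero, this gives
$$
T^*_\Om(f,g)\le\wt T_\Om(f,g)+C\wt T_{\Om_0}(|f|,|g|)+C\|\Om\|_1\,Mf\,Mg .
$$
The last term is controlled by H\"older's inequality for weak spaces, so it suffices to treat $\wt T_\Om$. By homogeneity and dilation invariance, we need only show that
$$
|\{\wt T_\Om(f,g)>1\}|\le C\qquad\text{when}\quad\|\Om\|_X=\|f\|_1=\|g\|_{p_2}=1 .
$$

The Calder\'on--Zygmund decomposition at height $1$ gives $f=f_0+2^{n+1}b$ with $\|f_0\|_1+\|f_0\|_\infty\le C$. Here $b=\sum_{Q\in\Q}b_Q$, $\sum|Q|\le1$, and every finite subset of $\Q$ is a bad family. Theorem A, with exponents $(q,q')$ or $(2,\infty)$, and Chebyshev's inequality take care of $\wt T_\Om(f_0,g)$.

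In estimating $\wt T_\Om(b,g)$ we may assume, by Fatou's lemma, that $\Q$ is finite. Take $\mathcal E_s$ from Lemma \ref{Prune} and put
$$
E=\bigcup_{Q\in\Q}2^{s_0+3}Q\ \cup\ \bigcup_{s\ge s_0}\bigcup_{Q\in\mathcal E_s}2^{s+3}Q .
$$
Then $|E|\le C$. Since $T^k_\Om(b_Q,g)$ vanishes at distance greater than $2^{k+1}$ from $Q$, outside $E$ we have
$$
\wt T_\Om(b,g)\le2\sum_{s\ge s_0}\B_s(\Om,g),
$$
where $\B_s$ is formed with the $s$-thin family $\Q\setminus\mathcal E_s$.

If $X=L^q$, this sum has norm at most $C$ in $L^{\min(q,q')}$ by \eqref{Bq}. If $X=L\log L$, split $\Om$ in the $s$th term at height $2^{\gamma s/2}$. By \eqref{Binf} the bounded parts contribute a function of $L^2$ norm at most $C$. By \eqref{B1} the other parts contribute a function of $L^1$ norm at most
$$
C\sum_{s\ge s_0}\int_{|\Om|>2^{\gamma s/2}}|\Om|\,d\sigma\le C\int|\Om|\log(e+|\Om|)\,d\sigma\le C .
$$
Chebyshev's inequality finishes both cases. The last assertion follows by exchanging $y$ and $z$ in $\Om$.
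\end{proof}

\section{Boundedness when $\Om\in L^{q,r}(\Sp)$}

We need two known facts about Lorentz spaces; for (i) with $r=\infty$ see \cite{STW}.

\begin{lemma}\label{Lor}
Let $0<p<1$ and $p\le r\le\infty$.

\textup{(i)} For any sequence of functions, $\|\sum_k|F_k|\|^p_{L^{p,r}}\le C\sum_k\|F_k\|^p_{L^{p,r}}$.

\textup{(ii)} If $|H_m|\le2^{m+1}$ and $c_m\ge0$, then $\|\sum_{m\in\Z}c_m2^{-m/p}\chi_{H_m}\|_{L^{p,r}}\le C\|c\|_{\ell^r}$.
\end{lemma}

\begin{proof}
The quantity
$$
D_F(\lambda)=\int\min(1,|F|/\lambda)\,dx=\int_0^1|\{|F|>t\lambda\}|\,dt
$$
is countably subadditive in $F$ and dominates $|\{|F|>\lambda\}|$. Since $\int_0^1t^{-p}dt<\infty$, Minkowski's inequality shows that the norm of $\lambda^pD_F(\lambda)$ in $L^{r/p}(d\lambda/\lambda)$ is comparable to $\|F\|^p_{L^{p,r}}$. This gives (i). The function $F$ in (ii) satisfies $2^{k/p}F^*(2^{k+1})\le\sum_{m\ge k}2^{-(m-k)/p}c_m$, and (ii) follows.
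\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
If $F^*$ is finite and tends to zero at infinity, the sets
\begin{equation}\label{level}
\{F^*(2^{m+1})<|F|\le F^*(2^m)\},\qquad m\in\Z,
\end{equation}
partition $\{F\neq0\}$ up to a null set, and the $m$th has measure at most $2^{m+1}$. In this way we write $f=\sum_i\lambda_if_i$, where $|f_i|\le2^{-i/p_1}$, $f_i$ vanishes outside a set of measure $2^{i+1}$, and $\lambda_i=2^{i/p_1}f^*(2^i)$. Then $\|\lambda\|_{\ell^{p_1}}\le C\|f\|_{p_1}$. We write $g=\sum_j\mu_jg_j$ likewise, with $p_2$ in place of $p_1$.

We decompose $\Om$ in the same manner and subtract from each piece its mean. This gives
$$
\Om=\sum_{l\ge0}\omega_l2^{l/q}\Om_l,\qquad \omega_l=2^{-l/q}\Om^*(2^{-l-1}),\qquad\|\omega\|_{\ell^r}\le C\|\Om\|_{L^{q,r}},
$$
where $\Om_l$ has integral zero and $\|\Om_l\|_u\le2\cdot2^{-l/u}$ for all $u\ge1$. With $F_{ijl}=2^{l/q}T^*_{\Om_l}(f_i,g_j)$ we have
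$$
T^*_\Om(f,g)\le\sum_{i,j,l}\lambda_i\mu_j\omega_lF_{ijl}.
$$

Let $(t_1,t_2)$ be $(1,t)$ or $(t,1)$ with $0<t<1$. Theorem \ref{End} on $L^{1/t_1}\times L^{1/t_2}$ gives
$$
F_{ijl}^*(2^m)\le C2^{-m(t_1+t_2)}\,2^{l/q-l(2-t_1-t_2)}\,2^{i(t_1-1/p_1)}\,2^{j(t_2-1/p_2)} .
$$
Because $1/q=2-1/p$, this is the same as
\begin{equation}\label{loglin}
2^{m/p}F_{ijl}^*(2^m)\le C2^{(i+l-m)(t_1-1/p_1)+(j+l-m)(t_2-1/p_2)} .
\end{equation}
Taking geometric means, we obtain \eqref{loglin} at each point of the open triangle $\{t_1<1,\ t_2<1,\ t_1+t_2>1\}$. This triangle contains the four points $(1/p_1\pm2\delta,1/p_2\pm2\delta)$ for some $\delta>0$. Choosing the best of the four,
$$
2^{m/p}F_{ijl}^*(2^m)\le C2^{-\delta|i-j|}\,2^{-\delta|m-i-l|}.
$$

Apply \eqref{level} to $F_{ijl}$ and write $m=i+l+d$. We find sets $H_{ijld}$ of measure at most $2^{i+l+d+1}$ such that, almost everywhere,
$$
T^*_\Om(f,g)\le C\sum_{i,j,d}\lambda_i\mu_j2^{-\delta|i-j|-\delta|d|}\sum_l\omega_l2^{-(i+l+d)/p}\chi_{H_{ijld}} .
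$$
We use Lemma \ref{Lor}(ii) for the inner sum and Lemma \ref{Lor}(i) for the outer one. Then H\"older's inequality gives
$$
\|T^*_\Om(f,g)\|^p_{L^{p,r}}\le C\|\omega\|^p_{\ell^r}\sum_{i,j}(\lambda_i\mu_j)^p2^{-\delta p|i-j|}\le C\|\omega\|^p_{\ell^r}\|\lambda\|^p_{\ell^{p_1}}\|\mu\|^p_{\ell^{p_2}},
$$
as required.
\end{proof}

\section{Boundedness when $\Om\in H^1(\Sp)$}\label{SHardy}

Here we prove the inequality in Theorem \ref{Hardy}. An \emph{atom} is a function with integral zero that is supported in a cap $\{|\omega-\theta|\le\rho\}$, $0<\rho\le2$, and bounded by $\rho^{1-2n}$. A function in $H^1$ with integral zero is an $\ell^1$ combination of atoms, and its norm is comparable to the infimum of the $\ell^1$ norms of the coefficients \cite{CW}. For Schwartz $f,g$ and fixed $x$, the map $\Om\mapsto T_\Om(f,g)(x)$ is continuous on the functions in $L^1$ with integral zero. So we may assume that $\Om$ is an atom.

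Put $\kappa=K\chi_{\{1\le|w|\le1+\rho\}}/\log(1+\rho)$. Then $K(w)=\int_0^\infty t^{-2n}\kappa(w/t)\,dt/t$, and
\begin{equation}\label{kappa}
\int\kappa=0,\qquad|\kappa|\le C\rho^{-2n},\qquad\operatorname{diam}\operatorname{supp}\kappa\le C\rho .
\end{equation}
For $w=(y,z)$ define
$$
A^k_w(F_1,F_2,F_3)=\int_{\R^n}\int_0^\infty F_1(x-ty)F_2(x-tz)F_3(x)\,\beta(2^{-k}t)\frac{dt}t\,dx
$$
and $\Gamma^k=\int\kappa(w)A^k_w\,dw$. For Schwartz $f_1,f_2$ and $f_3\in C_c^\infty$ we have $\int T_\Om(f_1,f_2)f_3=\sum_k\Gamma^k(f_1,f_2,f_3)$. Permuting the three functions amounts to composing $\kappa$ with a fixed invertible linear map, and this preserves \eqref{kappa}. Let $p_3=p'$.

\begin{lemma}\label{Vec}
If $1<p_i<\infty$, $1\le r_i\le\infty$, and $\sum1/p_i=\sum1/r_i=1$, then uniformly in $w\in\R^{2n}$
$$
\sum_kA^k_w(|F_{1,k}|,|F_{2,k}|,|F_{3,k}|)\le C\prod_{i=1}^3\big\|\,\|F_{i,k}\|_{\ell^{r_i}_k}\big\|_{p_i}.
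$$
\end{lemma}

\begin{proof}
By symmetry and complex interpolation it suffices to take $(r_1,r_2,r_3)=(\infty,\infty,1)$. Let $G_i=\sup_k|F_{i,k}|$, and let $M_y$ be the one-dimensional maximal operator in the direction $y$ (the identity if $y=0$). H\"older's inequality in $t$ bounds the sum by
$$
C\int\big(M_yG_1^{p_1/p}\big)^{p/p_1}\big(M_zG_2^{p_2/p}\big)^{p/p_2}\sum_k|F_{3,k}|\,dx .
$$
Since $p>1$, the operators $M_y$ and $M_z$ are uniformly bounded on $L^p$, and H\"older's inequality in $x$ concludes the proof.
\end{proof}

\begin{lemma}\label{Decay}
If $\wh{F_1}$ vanishes for $|\xi|<2^{-k}R$, then
$$
|\Gamma^k(F_1,F_2,F_3)|\le C(R\rho)^{-1/2}\|F_1\|_2\|F_2\|_2\|F_3\|_\infty .
$$
\end{lemma}

\begin{proof}
By scaling we may take $k=0$. Let $\kappa_z=\kappa(\cdot,z)$ and $H_t(x,z)=\int\kappa_z(y)F_1(x-ty)\,dy$. The variable $z$ is confined to a set of measure $C\rho^n$, so
$$
|\Gamma^0(F_1,F_2,F_3)|\le C\rho^{n/2}\|F_2\|_2\|F_3\|_\infty\Big(\int_{1/2}^2\|H_t\|_2^2\,dt\Big)^{1/2}.
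$$
The integrals of $\kappa_z$ over the hyperplanes $\{y\cdot\xi=u|\xi|\}$ are bounded by $C\rho^{-n-1}$, and they vanish for $u$ outside an interval of length $C\rho$. Plancherel's theorem on the line gives $\int_\R|\wh{\kappa_z}(t\xi)|^2dt\le C|\xi|^{-1}\rho^{-2n-1}$. Hence
$$
\int_{1/2}^2\|H_t\|_2^2\,dt=\iint|\wh{F_1}(\xi)|^2\int_{1/2}^2|\wh{\kappa_z}(t\xi)|^2dt\,d\xi dz\le\frac{C\|F_1\|_2^2}{R\rho^{n+1}},
$$
and the lemma follows.
\end{proof}

Let $\Pi_l$ be the multiplier operator with symbol $\alpha(2^{-l}|\xi|)$. We write $\Gamma^k(f_1,f_2,f_3)$ as the sum over $l\in\Z$ of
$$
\Gamma^k(\Pi_lf_1,\Pi_lf_2,\Pi_lf_3)-\Gamma^k(\Pi_{l-1}f_1,\Pi_{l-1}f_2,\Pi_{l-1}f_3).
$$
This difference is a sum of three terms, each with $\Pi_l-\Pi_{l-1}$ in one entry. In the other two entries we split off $\Pi_{l-4}$. The terms containing $\Pi_{l-4}$ twice vanish, since the three frequencies must add up to zero. It therefore suffices to bound $\sum_{j\in\Z}I_j$, where
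$$
I_j=\sum_k\big|\Gamma^k(P^1_{j-k}f_1,P^2_{j-k}f_2,P^3_{j-k}f_3)\big|,
$$
$P^i_l$ has symbol $m_i(2^{-l}\xi)$ with a fixed $m_i\in C_c^\infty$, and two of the $m_i$ vanish near the origin. By symmetry these may be taken to be $m_1$ and $m_2$.

Lemma \ref{Vec} with $(r_i)=(2,2,\infty)$, the Littlewood--Paley inequality, and the maximal theorem give
\begin{equation}\label{unif}
I_j\le C\prod\|f_i\|_{p_i}\qquad\text{whenever }1<p_i<\infty,\ \sum1/p_i=1 .
\end{equation}
Since $\int\kappa=0$, we may also replace $A^k_w$ by $A^k_w-A^k_{w_0}$, with $w_0\in\operatorname{supp}\kappa$ fixed, and differentiate along the segment from $w_0$ to $w$. This produces a factor $O(2^j\rho)$ and replaces one operator $P^i_l$ by $2^{-l}\nabla P^i_l$, which is of the same type. The same argument then gives $I_j\le C2^j\rho\prod\|f_i\|_{p_i}$.

On the other hand, Lemma \ref{Decay} and the Cauchy--Schwarz inequality in $k$ give
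$$
I_j\le C(2^j\rho)^{-1/2}\|f_1\|_2\|f_2\|_2\|f_3\|_\infty .
$$
The given point $(1/p_1,1/p_2,1/p_3)$ lies strictly between $(\frac12,\frac12,0)$ and another point at which \eqref{unif} holds. We linearize $I_j$ with unimodular coefficients and interpolate. Altogether, for some $\delta>0$,
$$
I_j\le C\min\big(2^j\rho,(2^j\rho)^{-\delta}\big)\prod\|f_i\|_{p_i}.
$$
The sum over $j$ is bounded independently of $\rho$, which proves the inequality in Theorem \ref{Hardy}. \qed

\section{Sharpness of the conditions on $\Om$}

Kernels concentrated near $y=z$ are the usual source of counterexamples; compare \cite{DGHST,DS,Cen}. We adapt them to a prescribed distribution function.

\begin{prop}\label{Sharp}
Let $1<q<\infty$ and $1/p+1/q=2$, and let $\phi\ge0$ be nonincreasing and integrable on $(0,1)$. There is an odd $\Om$ with $\Om^*=\phi$ almost everywhere and with the following properties.

\textup{(i)} If $0<r\le\infty$ and $\phi\notin L^{q,r}$, then $T_\Om(f,f)\notin L^{p,r}$ for some $f\in C_c^\infty$.

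\textup{(ii)} If $\phi\notin L^q$, then $T_\Om$ does not map $L^1\times L^{q'}$ to $L^{p,\infty}$.
\end{prop}

\begin{proof}
The function $v(t)=\sigma\{(y,z):|y-z|\le t\}$ is continuous and satisfies $v(t)\le C_2(t/2)^n$ for some $C_2=C_2(n)$. Hence
$$
\Om(y,z)=\operatorname{sgn}(y_1+z_1)\,\phi(v(|y-z|))
$$
is odd and has rearrangement $\phi$. Fix $R\ge4$ with $R^n>C_2$, and let $\mathcal C=\{x:x_1\ge|x|/2,\ |x|\ge R\}$. For $x\in\mathcal C$ and $|y|,|z|\le1$ we have $|x|\le|(x-y,x-z)|\le2|x|$, and so
\begin{equation}\label{low}
K(x-y,x-z)\ge c|x|^{-2n}\phi\Big(C_2\frac{|y-z|^n}{2^n|x|^n}\Big).
\end{equation}

Let $f\ge0$ be smooth, supported in the unit ball, and of integral $1$. By \eqref{low}, for large $l$ we have $T_\Om(f,f)\ge c2^{-2l}\phi(2^{-l})$ on $\mathcal C\cap\{2^l\le|x|^n/C_2\le2^{l+1}\}$, a set of measure $c2^l$. If $T_\Om(f,f)\in L^{p,r}$, then $2^{l/p-2l}\phi(2^{-l})=2^{-l/q}\phi(2^{-l})$ is in $\ell^r$. This proves (i).

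For (ii), let $f$ be as above and supported in $|y|\le\delta$, and let $g\ge0$ be smooth and supported in $\delta\le|z|\le1$. Then $|y-z|\le2|z|$, and \eqref{low} gives $T_\Om(f,g)\ge c\int\phi(|z|^n)g(z)\,dz$ on $\mathcal C\cap\{|x|\le2R\}$. The weak type estimate would bound this integral by a multiple of $\|g\|_{q'}$, uniformly in $\delta$. By duality this forces $\phi\in L^q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{All}]
If $p\ge1$, both conditions hold, and the bound follows from Theorem A or from the second estimate in Theorem \ref{End}. If $1/2<p<1$, define $q_0$ by $1/p+1/q_0=2$. For $q\ge q_0$ we have $L^q\subset L^{q_0}\subset L^{q_0,\infty}$, and Theorem \ref{Main} or Theorem \ref{End} applies. For $q<q_0$ use Proposition \ref{Sharp}(i) with $\phi\in L^q\setminus L^{q_0,\infty}$. The case $p_1=p_2=1$ is the counterexample of \cite[Theorem 1.1]{Hon}.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{Hardy}]
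Let $n\ge2$ and suppose that the inequality holds with $p=1$. Take $\varphi\in C_c^\infty(\{|y|<1\})$ with integral $1$, and let $\psi=\partial_2\varphi$. For small $\rho$ put
$$
\kappa(y,z)=\rho^{-2n}\varphi\Big(\frac{y-e_1}\rho\Big)\psi\Big(\frac{z-e_1}\rho\Big),\qquad K(w)=\int_0^\infty t^{-2n}\kappa(w/t)\frac{dt}t .
$$
The restriction $\Om$ of $K$ to the sphere is a bounded multiple of an atom.

Write $x=(x_1,x')$. Let $u=\delta^{-1/2}u_0(\cdot/\delta)$, where $u_0\in C_c^\infty(-1,1)$ and $\int u_0^2=1$, so that $\|u\|_{p_1}\|u\|_{p_2}$ does not depend on $\delta$. For $F,G\in C_c^\infty(\R^{n-1})$ take $f(x)=u(x_1)F(x'/\rho)$ and $g(x)=u(x_1)G(x'/\rho)$. For $x_1>2\delta$, the value $T_\Om(f,g)(x_1,\rho x')$ equals
\begin{multline*}
\int_0^\infty\!\!\iint\varphi(y)\psi(z)\,u(x_1-t-t\rho y_1)\,u(x_1-t-t\rho z_1)\\
\times F(x'-ty')G(x'-tz')\,dydz\frac{dt}t .
\end{multline*}
Let $\rho\to0$ and then $\delta\to0$. Fatou's lemma gives
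\begin{equation}\label{false}
\int_0^1\|F_tG_t\|_1\frac{dt}t\le C\|F\|_{p_1}\|G\|_{p_2},
\end{equation}
where $F_t=\int\varphi(y)F(\cdot-ty')\,dy$ and $G_t=\int\psi(z)G(\cdot-tz')\,dz$.

Choose $G=H\sum_{k=1}^Ne^{2\pi i2^kx_2}$, where $H\in C_c^\infty(\R^{n-1})$, $\wh H\ge0$, and $\wh H(0)=1$. Let $F=1$ within distance $2$ of the support of $H$. For $2^{-k}\le t\le2^{1-k}$ and $1\le k\le N$ we have
$$
\|F_tG_t\|_1=\|G_t\|_1\ge|\wh{G_t}(2^ke_2)|\ge|\wh\psi(2^kte_2)| .
$$
The function $t\mapsto\wh\psi(te_2)$ is analytic and not identically zero, so the left side of \eqref{false} is at least $cN$. By lacunarity the right side is at most $CN^{1/2}$, a contradiction for large $N$.
\end{proof}

Two questions are left unanswered by these results.

\begin{itemize}
\item[(a)] If $n\ge2$ and $\Om\in H^1(\Sp)$, does $T_\Om$ map $L^{p_1}\times L^{p_1'}$ to $L^{1,\infty}$?
\item[(b)] What are the optimal size conditions on $\Om$ for the $m$-linear operators with $m\ge3$ and $p<1$?
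\end{itemize}

\end{document}
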